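\documentclass{amsproc}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\st}{\,:\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Radial formal duality and finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B40, 11H31; Secondary 52C17, 52C23}

\begin{abstract}
Cohn, Kumar, Reiher, and Sch\"urmann reduced formal duality of periodic
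configurations to a condition on subsets of finite abelian groups. We obtain
such a reduction when duality is tested only on radial functions and the dual
is not assumed to be periodic. A periodic configuration has only finitely many
periodic radial formal duals up to isometry, and they can be computed when its
squared distances are rational. We deduce that the Best packing in $\R^{10}$
has none, which answers a question of Conway and Sloane, and that among the
periodic Barlow packings only the face-centered cubic lattice has one.
\end{abstract}

\maketitle

\section{Introduction}

The lengths of the vectors in a lattice determine the lengths of the vectors in
its dual, by Poisson summation for radial functions. The same transformation
can be applied to the distances in any periodic configuration, that is, any
finite union of translates of a lattice. The result is a list of distances with
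nonnegative multiplicities, but it need not describe any configuration. When it
does, the two configurations are called \emph{radially formally dual}. The
subject of this paper is the structure that this relation imposes on them.

Much more is known about \emph{formal duality}, in which the summation formula
must hold for all test functions. Cohn, Kumar, and Sch\"urmann \cite{CKS}
observed it among apparent ground states of the Gaussian core model. The main
theorem of Cohn, Kumar, Reiher, and Sch\"urmann \cite[Theorem~2.8]{CKRS} says
that a formally dual pair of periodic configurations comes from a subset of a
finite abelian group and a subset of its character group, related by an
identity of character sums. It is the starting point for the work on cyclic
groups by Sch\"uler \cite{Sc}, Xia \cite{X}, and Malikiosis \cite{M}, for the
constructions of Li, Pott, and Sch\"uler \cite{LPS}, and through these for the
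formal dual of Vardy's packing found by Cohen, Cohn, and Viazovska \cite{CCV}.

The radial notion is the one that matters for isotropic potentials, but the
proof of that theorem does not apply to it. The proof locates the differences
of one configuration in the dual of the period lattice of the other, whereas
radial functions record only their lengths. For this reason it was left open in
\cite[Section~5.2]{CKRS} whether the Best packing in $\R^{10}$ has a radial
formal dual, a question that goes back to Conway and Sloane
\cite[p.~185]{CS2}.

We show that a reduction to finite groups holds nonetheless, and that
periodicity of the dual is a consequence of duality. Let $\sP$ be periodic, and
let $\sQ$ be any stationary point process that is radially formally dual to it.
Theorem~\ref{theorem:main} says that $\sQ$ is almost surely isometric to a
member of a finite list depending only on $\sP$, that $\sP$ and the samples of
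$\sQ$ come from subsets of finite abelian groups, and that duality amounts to
an identity between their character sums and difference counts. Periodicity of
$\sP$ can in turn be replaced by a discreteness condition on distances. When
the squared distances in $\sP$ are rational, Theorem~\ref{theorem:rational}
identifies the groups as discriminant groups of even lattices of bounded level
and reduces the identity to finitely many equations.

With these tools we extend both non-existence theorems of \cite{CKRS} to the
radial setting. A periodic Barlow packing other than the face-centered cubic
lattice has no periodic radial formal dual (Proposition~\ref{prop:barlow}). The
Best packing has none either, even among point processes whose samples all have
the same density (Corollary~\ref{cor:best}). That restriction is needed: the
Best packing is radially formally dual to a mixture of two periodic
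configurations of different densities.

Our periodicity argument combines three known ideas. A gap in the spectrum lets
one predict a sequence from its past, as in the work of Borichev, Sodin, and
Weiss \cite{BSW}; prediction from every half-space forces finiteness, as in
Boyle and Lind \cite{BL}; and a set with finitely many types of points is a
crystal, as in Dolbilin, Lagarias, and Senechal \cite{DLS}. Periodicity
theorems for measures with discrete or countable spectrum are due to Lev and
Olevskii \cite{LO} and Favorov \cite{F}, while here the spectrum is known only
to lie on a family of spheres. The deformation of quadratic forms in
Lemma~\ref{lemma:lattice} is in the spirit of Wolpert's work on isospectral
tori \cite{W}.

\section{Radial duality and periodicity} \label{section:duality}

We write $\e(t)=e^{2\pi i t}$ and
$\widehat f(y)=\int f(x)\e(-\langle x,y\rangle)\,dx$, and we let $\mu_X$ denote
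the measure with a unit mass at each point of $X$.

As in \cite{CCV}, we treat aperiodic configurations by means of point
processes. A \emph{random configuration} $\sP$ is a stationary simple point
process in $\R^n$ that is almost surely nonempty, such that the number of
points in $[0,1)^n$ has finite second moment. The mean of this number is the
density $\delta(\sP)$. The average pair sum and the pair measure $\gamma_\sP$
are defined by
\[
\Sigma_f(\sP)=\int f\,d\gamma_\sP
=\frac{1}{\delta(\sP)}\,\mathbb{E}\sum_{x\in\sP\cap[0,1)^n}\ \sum_{x'\in\sP}f(x'-x).
\]
Both $\gamma_\sP$ and its Fourier transform are positive tempered measures, and
\begin{equation}\label{eq:variance}
\mathbb{E}\,\Big|\sum_{x\in\sP}f(x)\Big|^2
=\delta(\sP)\int|\widehat f|^2\,d\widehat\gamma_\sP
\end{equation}
for Schwartz functions $f$; see \cite[Chapter~8]{DV}. We regard a periodic
configuration $\sP=\bigcup_{j=1}^N(\Lambda+v_j)$ as random by translating it
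uniformly modulo $\Lambda$. Poisson summation then gives
\begin{equation}\label{eq:periodic}
\gamma_\sP=\frac1N\sum_{j,k=1}^N\mu_{\Lambda+v_j-v_k},\qquad
\widehat\gamma_\sP=\delta(\sP)\sum_{y\in\Lambda^*}
\Big|\frac1N\sum_{j=1}^N\e(\langle v_j,y\rangle)\Big|^2\mu_{\{y\}}.
\end{equation}

\begin{definition}\label{def:radial}
Random configurations $\sP$ and $\sQ$ are \emph{radially formally dual} if
there is a constant $c>0$ such that $\Sigma_f(\sP)=c\,\Sigma_{\widehat f}(\sQ)$
for all radial Schwartz functions $f$.
\end{definition}

This relation is symmetric. Call the image of a measure under $x\mapsto|x|$ its
\emph{profile}. The definition says that $\gamma_\sP$ and
$c\widehat\gamma_\sQ$ have the same profile, or equivalently that
$\widehat\gamma_\sP$ and $c\gamma_\sQ$ do. If $\sP$ is periodic, the atoms at
the origin show that $c=\delta(\sP)$, so for periodic pairs we recover
\cite[Definition~2.3]{CKRS}.

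Let $R(\sP)\subseteq[0,\infty)$ be the support of the profile of $\gamma_\sP$.
Almost surely it contains every distance between points of $\sP$. By a
\emph{discrete} set we always mean one whose bounded subsets are finite.

We begin with a uniqueness principle. Throughout the next two statements,
$B\subseteq[0,\infty)$ is a closed set that contains no half-line, and
$\widetilde B=\{y\in\R^n\st|y|\in B\}$.

\begin{lemma}\label{lemma:halfspace}
Let $\nu$ be a signed measure whose total variation on unit balls is uniformly
bounded. If $\nu$ is supported in a half-space and $\widehat\nu$ is supported
in $\widetilde B$, then $\nu=0$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. After an isometry, the half-space is $\{x_1\ge0\}$. Let
$y'\in\R^{n-1}$. Because the complement of $B$ is open and unbounded, there are
an open interval $J$ and a neighborhood $U$ of $y'$ such that $J\times U$
misses $\widetilde B$. For $\psi\in C_c^\infty(U)$, define a tempered measure
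$\nu_\psi$ on $\R$ by
\[
\int g\,d\nu_\psi=\int g(x_1)\widehat\psi(x')\,d\nu(x).
\]
(If $n=1$, take $\nu_\psi=\nu$.) It is supported in $[0,\infty)$, so its
Fourier transform is the boundary value of a function holomorphic in the lower
half-plane. This boundary value vanishes on $J$, and hence the function is zero
\cite[Section~3.1]{H}. Thus $\nu_\psi=0$ for all $\psi$, which means that
$\widehat\nu$ vanishes on $\R\times U$. Since $y'$ was arbitrary, $\nu=0$.
\end{proof}

Given a discrete set $A\subseteq[0,\infty)$, let $\sX(A,B)$ consist of the
nonempty sets $X\subseteq\R^n$ such that all distances in $X$ belong to $A$ and
the tempered distribution $\widehat\mu_X$ is supported in $\widetilde B$. This
family is invariant under isometries.

\begin{proposition}\label{prop:rigid}
Every member of $\sX(A,B)$ is periodic, and there are only finitely many up to
isometry.
\end{proposition}

\begin{proof}
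The nonzero distances in $A$ are bounded below. Every sequence in
$\sX=\sX(A,B)$ therefore has a subsequence that converges on bounded regions to
a set $X$, and the corresponding measures converge to $\mu_X$ as tempered
distributions. The limit lies in $\sX$ unless it is empty. Let $U_R$ be the
open ball of radius $R$ about $(-R,0,\dots,0)$. These balls increase to
$\{x_1<0\}$.

First, there is a radius $\rho$ such that every ball of radius $\rho$ meets
every member of $\sX$. If not, take larger and larger empty balls, expand each
until it touches the set, and apply an isometry. We obtain $X_i\in\sX$
containing $0$ and disjoint from $U_{R_i}$, with $R_i\to\infty$. A limit is a
member of $\sX$ contained in $\{x_1\ge0\}$, contrary to
Lemma~\ref{lemma:halfspace}.

Next, there is a radius $R$ such that any two members of $\sX$ that agree on a
ball of radius $R$ are equal. If not, the same normalization gives
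$X_i,X_i'\in\sX$ that agree on $U_{R_i}$, with $R_i\to\infty$ and
$0\in X_i\setminus X_i'$. Pass to limits $X$ and $X'$. They agree on
$\{x_1<0\}$, so $X=X'$ by Lemma~\ref{lemma:halfspace} applied to
$\mu_X-\mu_{X'}$. In particular $0\in X'$, and there are nonzero points
$z_i\in X_i'$ tending to $0$. We may assume that $z_i/|z_i|$ tends to a unit
vector $u$. Any point $v$ of $X\cap\{x_1<0\}$ is a limit of points
$v_i\in X_i\cap X_i'$. The numbers $|v_i|$ and $|v_i-z_i|$ lie in $A$ and have
the same limit, so they are eventually equal. Then
$2\langle v_i,z_i\rangle=|z_i|^2$, and in the limit $\langle v,u\rangle=0$.
Thus $X\cap\{x_1<0\}$ lies in a hyperplane, contradicting the existence of
$\rho$.

Now consider pairs $(X,x)$ with $x\in X\in\sX$. The points of $X$ within
distance $R$ of $x$ are bounded in number, and their mutual distances come from
a finite set. Up to isometries of $\R^n$ that match the centers, there are
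finitely many such patches, and each determines the pair. It follows that $\sX$
has finitely many isometry classes, and that the symmetry group of each $X$ has
finitely many orbits on $X$. Since $X$ is discrete and meets every ball of
radius $\rho$, this group is discrete and cocompact. By Bieberbach's theorem it
contains a lattice of translations.
\end{proof}

We call $\sQ$ a \emph{finite mixture} if it is almost surely isometric to one
of finitely many periodic configurations $\sQ_1,\dots,\sQ_m$. We take these
\emph{components} to be pairwise non-isometric and to occur with positive
probability. Averaging the definition of $\Sigma_f$ over a large ball shows
that, for radial $f$,
\begin{equation}\label{eq:mixture}
\Sigma_f(\sQ)=\sum_j\beta_j\Sigma_f(\sQ_j),\qquad
\beta_j=\frac{\delta(\sQ_j)}{\delta(\sQ)}\Pr(\sQ\cong\sQ_j).
\end{equation}
The \emph{weights} $\beta_j$ are positive and sum to $1$.

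Periodicity alone does not produce a finite group, because the offsets between
the cosets might be irrational. The following lemma, which takes the place of
\cite[Corollary~2.6]{CKRS}, rules this out.

\begin{lemma}\label{lemma:lattice}
If two finite mixtures $\sP$ and $\sQ$ are radially formally dual, then each of
their components is contained in a translate of a lattice.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\sQ$. Choose underlying lattices $\Lambda_i$
for the components of $\sP$ and $\Gamma_j$ for those of $\sQ$. Let
$\sM\subset\R$ be the $\Q$-span of the inner products within each $\Lambda_i^*$
and within each difference set $\sQ_j-\sQ_j$. It is finite-dimensional. Let
$\phi\colon\sM\to\R$ be $\Q$-linear and so close to the inclusion that
$\phi(|x|^2)$ is a positive definite quadratic form on every $\Lambda_i^*$ and
$\Gamma_j$.

For $t>0$, integrate $\exp(-\pi t\phi(|x|^2))$ against $\widehat\gamma_\sP$ and
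$c\gamma_\sQ$. The results agree, since the profiles do. By \eqref{eq:periodic}
and \eqref{eq:mixture}, the first is a finite linear combination of sums
\[
\sum_{y\in\Lambda_i^*}\e(\langle v,y\rangle)\exp(-\pi t\phi(|y|^2)),
\]
so by Poisson summation it is $t^{-n/2}(C+O(e^{-a/t}))$ as $t\to0$, for some
$C$ and some $a>0$. The second is a finite positive combination of the sums
\[
\sum_{x\in\Gamma_j}\exp(-\pi t\phi(|x+w|^2)),
\]
one for each $j$ and each class $w$ of $\sQ_j-\sQ_j$ modulo $\Gamma_j$. Here
$\phi(|x+w|^2)$ is a quadratic polynomial in the coordinates of $x$. Let $m_w$
be its minimum over real coordinates. Completing the square and applying
Poisson summation again, we find positive numbers $b_w$ such that
\[
\sum_w b_w\exp(-\pi t m_w)=C+O(e^{-a/t}),
\]
after decreasing $a$ if necessary. The coefficient of $t^2$ gives
$\sum_w b_wm_w^2=0$, so every $m_w$ is zero.

Fix $j$ and $w$, and write $w=\sum u_ke_k$ in a basis of $\Gamma_j$. Let $G$ be
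the Gram matrix of $e_1,\dots,e_n,w$, and obtain $G_\phi$ by applying $\phi$ to
its entries. The upper left $n\times n$ block of $G_\phi$ is positive definite
and $m_w=0$, so $G_\phi$ is positive semidefinite. Let
$\xi=(-u_1,\dots,-u_n,1)^t$. The linear function
$\phi\mapsto\xi^tG_\phi\xi$ is nonnegative near the inclusion and zero at the
inclusion, so it vanishes identically. Therefore $G_\phi\xi=0$. We may choose
$\phi$ with values in $\Q$, and then the first $n$ of these equations form an
invertible rational system for $u_1,\dots,u_n$. Hence
$w\in\Gamma_j\otimes\Q$, as required.
\end{proof}

Let $\Lambda\subseteq L$ be lattices. A \emph{lift} of a nonempty subset $S$ of
the finite abelian group $G=L/\Lambda$ is a translate of its preimage in $L$.
The character group of $G$ is $\widehat G=\Lambda^*/L^*$. Each element $v$ of
$G$ or $\widehat G$ is a coset in $\R^n$, and so has a theta series
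$\theta_v(\tau)=\sum_{x\in v}e^{\pi i\tau|x|^2}$. For a lift $X$ of $S$ we set
\[
\Theta_X=\frac1{|S|}\sum_{v,v'\in S}\theta_{v-v'},\qquad
\Theta_X^*=\sum_{y\in\widehat G}
\Big|\frac1{|S|}\sum_{v\in S}\e(\langle v,y\rangle)\Big|^2\theta_y .
\]
The first is the average theta series of $X$.

\begin{theorem}\label{theorem:main}
Let $\sP$ and $\sQ$ be random configurations in $\R^n$. Suppose either that
$\sP$ is periodic, or that $R(\sQ)$ is discrete and $R(\sP)$ contains no
half-line. Then $\sP$ and $\sQ$ are radially formally dual if and only if both
of the following conditions hold.
\begin{enumerate}
\item They are finite mixtures, say with components $\sP_i$ and $\sQ_j$ and
weights $\alpha_i$ and $\beta_j$, and each component is a lift of a subset of a
finite abelian group.
\item The series $\sum_i\alpha_i\delta(\sP_i)\Theta^*_{\sP_i}$ and
$\sum_j\beta_j\Theta_{\sQ_j}$ are proportional.
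\end{enumerate}
In that case the components of $\sQ$ belong, up to isometry, to a finite list
that depends only on $\sP$.
\end{theorem}

\begin{proof}
Given (1), condition (2) says that $\widehat\gamma_\sP$ and $\gamma_\sQ$ have
proportional profiles, by \eqref{eq:periodic} and \eqref{eq:mixture}. It
remains to deduce (1) and the last assertion from duality.

Let $A=R(\sQ)$ and $B=R(\sP)$. These are the supports of the profiles of
$\widehat\gamma_\sP$ and $\gamma_\sP$, so they depend only on $\sP$, and both
are discrete if $\sP$ is periodic. Under either hypothesis, then, $A$ is
discrete and $B$ contains no half-line. The measure $\widehat\gamma_\sQ$ is
supported in $\widetilde B$. By \eqref{eq:variance}, $\sum_{x\in\sQ}f(x)=0$
almost surely whenever $\widehat f$ is smooth with compact support disjoint
from $\widetilde B$. Applying this to a countable dense family of such $f$
shows that $\sQ\in\sX(A,B)$ almost surely. Proposition~\ref{prop:rigid} now
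supplies the finite list and shows that $\sQ$ is a finite mixture.

Consequently the profile of $\widehat\gamma_\sQ$ has discrete support, which
means that $B$ is discrete. We may thus exchange the roles of $\sP$ and $\sQ$
and conclude that $\sP$ is a finite mixture too. Lemma~\ref{lemma:lattice}
gives the rest of (1).
\end{proof}

When both configurations are periodic, condition (2) reads
$\Theta_\sP^*=\Theta_\sQ$.

\begin{corollary}\label{cor:finite}
Up to isometry, a periodic configuration has only finitely many periodic radial
formal duals, and only finitely many periodic configurations share its average
theta series.
\end{corollary}

\begin{proof}
The first claim is part of Theorem~\ref{theorem:main}. For the second, the
average theta series of $X$ determines the profiles of $\gamma_X$ and
$\widehat\gamma_X$. Their supports $A$ and $B$ are discrete, and
$X\in\sX(A,B)$.
\end{proof}

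Note that no bound is imposed on the number of points in a unit cell.

\section{Examples} \label{section:examples}

\subsection{A random subset of a lattice}

It is not enough in Theorem~\ref{theorem:main} for $R(\sQ)$ alone to be
discrete. Form $\sQ$ by keeping each point of a random translate of $\Z^n$
independently with probability $1/2$, and let $\sP$ be the union of two
independent random translates of $\Z^n$. Then
\[
\gamma_\sQ=\tfrac12(\mu_{\Z^n}+\mu_{\{0\}}),\qquad
\gamma_\sP=\mu_{\Z^n}+dx,
\]
so $\widehat\gamma_\sP=2\gamma_\sQ$. The two are dual, but $\sQ$ is almost
surely aperiodic. Here $R(\sP)=[0,\infty)$.

\subsection{A dual with two phases} \label{subsec:phases}

The Best packing is $C+2\Z^{10}$, where $C\subset\{0,1\}^{10}$ is the
$(10,40,4)$ Best code \cite{CS1,CS2}. The nonzero entries in the distance
distribution of $C$ are $A_0=1$, $A_4=22$, $A_6=12$, and $A_8=5$. The theta
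series of a coset of $2\Z^{10}$ in $\Z^{10}$ depends only on its Hamming
weight, so $\Theta^*$ is computed from the MacWilliams transform $(B_j)$, given
by
\[
\sum_jB_jz^j=\frac1{40}\sum_iA_i(1-z)^i(1+z)^{10-i}.
\]
The table compares it with the distance distributions of two codes $C_1$ and
$C_2$. All omitted entries are zero.
\[
\begin{array}{c|ccccccc}
j&0&2&4&5&6&8&10\\ \hline
B_j&1&1/5&26/5&64/5&26/5&1/5&1\\
C_1&1&0&5&12&5&0&1\\
C_2&1&1&6&16&6&1&1
\end{array}
\]

The $24$ words of $C_1$ come from the rows of a Hadamard matrix of order $12$
and their negatives, by deleting two columns. Because those columns are
orthogonal, each row differs from six others in exactly one of them, and this
gives the stated distribution. The $32$ words of $C_2$ are the affine functions
on $\F_2^4$, restricted to a hyperplane and two further points. The four
functions that are constant on the hyperplane have weights $0$, $2$, $8$, and
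$10$. The others have weight $4$ on the hyperplane, and $16$ of them separate
the two further points.

The first row is $4/5$ of the second plus $1/5$ of the third. By
Theorem~\ref{theorem:main}, the Best packing is radially formally dual to the
mixture of $\frac12C_1+\Z^{10}$ and $\frac12C_2+\Z^{10}$ with these weights,
which correspond to probabilities $16/19$ and $3/19$. In particular, no linear
inequality valid for all average theta series can show that the Best packing
lacks a periodic dual. The obstruction we find will be arithmetic.

\section{Structure theory in the rational case} \label{section:rational}

\subsection{Discriminant groups}

A lattice $K$ is \emph{even} if $|x|^2\in2\Z$ for all $x\in K$. Its
\emph{level} is the least positive integer $\ell$ with $\ell|x|^2\in2\Z$ for
all $x\in K^*$. The discriminant group $D=K^*/K$ has order $\det K$, the square
of the covolume of $K$, and is killed by $\ell$. It carries the quadratic form
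$q(x)=|x|^2/2$ and the nondegenerate pairing $\langle x,y\rangle$, both with
values in $\Q/\Z$.

\begin{definition}
The \emph{spectrum} of $T\subseteq D$ is the set of $y\in D$ such that
$\sum_{x\in T}\e(\langle x,y\rangle)\ne0$. We call $T$ \emph{admissible} if $q$
vanishes on its spectrum.
\end{definition}

If the squared distances in a periodic configuration are rational, then they
have bounded denominators, and we can rescale to make them even integers.

\begin{theorem}\label{theorem:rational}
Let $\sP\subset\R^n$ be a periodic configuration whose squared distances are
even integers, and let $\ell$ be the level of an underlying lattice $\Lambda$.
\begin{enumerate}
\item Every component $X$ of a radial formal dual of $\sP$ is a lift of an
admissible set $T\subseteq K^*/K$, where $K$ is an even lattice of level
dividing $\ell$, and $T$ contains $0$ and generates $K^*/K$. In particular,
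$\ell^n\delta(X)^2$ is an integer.
\item Such a lift $X$ is itself radially formally dual to $\sP$ if and only if
the coefficients of $e^{\pi ir\tau}$ in $\Theta_X$ and $\Theta_\sP^*$ agree for
$r\le6n\ell^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Translate so that $0\in X$, and let $L$ be the group generated by $X$. By the
proof of Theorem~\ref{theorem:main}, the squared distances in $X$ are squared
lengths of vectors in $\Lambda^*$, and so lie in $(2/\ell)\Z$, while
$\widehat\mu_X$ is supported on vectors of even squared length. By
polarization, $L$ is a lattice with squared lengths in $(2/\ell)\Z$. Set
$K=L^*$.

The measure $\widehat\mu_X$ is invariant under $K$, because $X\subseteq L$, and
it has an atom at $0$. Hence $K$ is even, of level dividing $\ell$. If $y$ is
in the support of $\widehat\mu_X$ and $v\in K$, then $|y|^2$, $|v|^2$, and
$|y+v|^2$ are all even, so $\langle y,v\rangle\in\Z$. Thus $\widehat\mu_X$ is
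supported on $K^*$, and $X$ is invariant under $K$. The set $T=X/K$ has the
required properties, since its spectrum is the support of $\widehat\mu_X$
modulo $K$. Moreover,
\begin{equation}\label{eq:density}
\delta(X)^2=|T|^2/\det K,
\end{equation}
and $\det K$ divides $\ell^n$.

For (2), polarization shows that $\sP-\sP\subseteq\Lambda^*$. Therefore
$F=\Theta_X-\Theta_\sP^*$ is a linear combination of theta series of elements
of $K^*/K$ and $\Lambda^*/\Lambda$. On the principal congruence subgroup
$\Gamma(8\ell)$, these are holomorphic modular forms of weight $n/2$ with a
common multiplier, namely that of $\theta_{\sqrt2\Z^n}$
\cite[Proposition~2.1]{Sh}. So $F^2$ is a modular form of weight $n$ on a group
of index at most $(8\ell)^3$ whose cusps have width $8\ell$. If $F$ is nonzero
with leading exponential $e^{\pi ir\tau}$, the valence formula gives
$8\ell r\le n(8\ell)^3/12$, and hence $r\le6n\ell^2$.
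\end{proof}

Reduction theory enumerates the even lattices of determinant at most $\ell^n$.
The periodic radial formal duals of $\sP$ can therefore be listed by a finite
computation.

\subsection{Admissible sets}

The group $D$ is the orthogonal sum of its Sylow subgroups $D_p$. We write
$x_p$ for the component of $x$ in $D_p$, and $q_p(x)=q(x_p)$ for the
$p$-primary part of $q(x)$. A \emph{$p$-slice} of $T\subseteq D$ is a set
$(T-x)\cap D_p$. Admissibility in $D_p$ is defined just as in $D$.

\begin{lemma}\label{lemma:size}
A subset of $D$ is admissible if and only if all its $p$-slices are admissible
for all primes $p$. A nonempty admissible subset $Z$ of $D_p$ has
$|Z|\ge\sqrt{|D_p|}$, and $|Z|\ge\sqrt{3|D_3|}$ if $p=3$ and $|D_3|$ is not a
square.
\end{lemma}

\begin{proof}
We have $q(y)=0$ if and only if $q(y_p)=0$ for all $p$. By Fourier inversion on
the complement of $D_p$, the projection of the spectrum to $D_p$ is the union
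of the spectra of the $p$-slices. This proves the first assertion.

Let $g=\sum_{u\in D_p}\e(q(u))$, a Gauss sum of absolute value $\sqrt{|D_p|}$.
Completing the square shows that convolution with $\e(q(\cdot))$ multiplies the
character $\e(\langle\cdot,y\rangle)$ by $g\,\e(-q(y))$. It therefore
multiplies the indicator function of $Z$ by $g$. For $x\in Z$ this means
\begin{equation}\label{eq:gauss}
\sum_{x'\in Z}\e(q(x-x'))=g,
\end{equation}
and so $|Z|\ge|g|$.

If $p=3$ and $|D_3|=3^{2j+1}$, then diagonalizing $q$ gives
$g=\pm3^j\sqrt{-3}$. Average \eqref{eq:gauss} over its conjugates over
$\Q(\sqrt{-3})$. Only the cube roots of unity survive, and we obtain
$n_0+n_1\e(1/3)+n_2\e(2/3)=g$, where $n_i$ counts the terms equal to $\e(i/3)$.
Hence $2n_0=n_1+n_2\ge|n_1-n_2|=2\cdot3^j$, and $|Z|\ge3^{j+1}$.
\end{proof}

The next lemma cuts an admissible set into smaller ones when its differences
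avoid a value of $q$.

\begin{lemma}\label{lemma:split}
Let $T$ be an admissible set that contains $0$ and generates $D$. Let $p$ be an
odd prime and $N\ge p^2$ a power of $p$. Suppose that $Nq_p$ vanishes on $T-T$,
and that $(N/p)q_p$ does not take all $p$ values in $\frac1p\Z/\Z$ on $T-T$.
Then $T$ has a partition into admissible sets $T_i$ such that $(N/p)q_p$ is
constant on each $T_i-T_j$.
\end{lemma}

\begin{proof}
By polarization, $N\langle x_p,x_p'\rangle=0$ for $x,x'\in T$, and so $ND_p=0$.
Let $\pi(x)=(N/p)x_p$ and $W=\pi(D)$. Identify $\frac1p\Z/\Z$ with $\F_p$. The
formula $b(\pi(x),w)=\langle x,w\rangle$ defines a nondegenerate symmetric
bilinear form on the $\F_p$-vector space $W$, and
\[
(N/p)q_p(x)=\tfrac12b(\pi(x),\pi(x)).
\]
Also, $q$ vanishes on $W$, because $N$ divides $(N/p)^2$. We take the $T_i$ to
be the nonempty fibers of $\pi$ in $T$, and it remains to show that they are
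admissible.

Let $y$ be in the spectrum of $T$. We claim that $\pi(y)=0$. Define
\[
F(\xi)=\sum_{x\in T,\ \pi(x)=\xi}\e(\langle x,y\rangle)\qquad(\xi\in W).
\]
This function is not identically zero, and its Fourier transform with respect
to $b$ is $w\mapsto\sum_{x\in T}\e(\langle x,y+w\rangle)$. Since
$q(y+w)=b(\pi(y),w)$, the transform vanishes unless $w$ is orthogonal to
$\pi(y)$. Thus $F$ is invariant under translation by $\pi(y)$, and $\pi(T)$
contains a set $\xi_0+\F_p\pi(y)$.

We have $b(\pi(y),\pi(y))=0$, because $q(y)=0$. For $\xi\in\pi(T)$, the value
of $\frac12b(\eta,\eta)$ at $\eta=\xi_0+t\pi(y)-\xi$ is therefore an affine
function of $t$ with slope $b(\pi(y),\xi_0-\xi)$. By hypothesis this function
is not surjective, so the slope is zero. The vectors $\xi_0-\xi$ span $W$, and
the claim follows.

The indicator function of a fiber of $\pi$ is a linear combination of the
characters $\e(\langle\cdot,w\rangle)$ with $w\in W$. So each element of the
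spectrum of $T_i$ has the form $y+w$ with $y$ as above, and
$q(y+w)=b(\pi(y),w)=0$.
\end{proof}

\section{Non-existence of some radial formal duals}

We now return to the two kinds of packings treated in \cite[Section~5]{CKRS}.

\subsection{Barlow packings}

Let $A_2\subset\R^2$ be the hexagonal lattice of minimal squared length $2$,
and let $H$ be its hexagonal sublattice of index $3$. Up to similarity, the
periodic Barlow packings are the sets
\[
\sP=\{(u,2j)\st j\in\Z,\ u\in a_j\},
\]
where $(a_j)$ is a periodic sequence in $A_2/H\cong\Z/3\Z$ with
$a_{j+1}\ne a_j$. Their squared distances are even, and their density is
$1/(6\sqrt3)$. Let $k$ be the least period of $(a_j)$. The face-centered cubic
lattice is the case $k=3$.

\begin{proposition}\label{prop:barlow}
A periodic Barlow packing that has a periodic radial formal dual is the
face-centered cubic lattice.
\end{proposition}

For the rest of this subsection, suppose that $k\ne3$ and that $\sP$ has a
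periodic radial formal dual $\sQ$. By Theorem~\ref{theorem:rational}, $\sQ$ is
a lift of an admissible set $T$ that contains $0$ and generates $D=K^*/K$. We
have $\delta(\sQ)=6\sqrt3$, so \eqref{eq:density} gives
\begin{equation}\label{eq:108}
|T|^2=108\,|D|.
\end{equation}
We will show that $T$ has no small admissible subsets, and then split it using
the primes that divide $k$.

Let $\omega=\e(1/3)$, and let $r_j$ be the proportion of indices $i$ with
$a_{i+j}=a_i$. Define a probability distribution $\sigma$ on $\frac1k\Z/\Z$ by
\[
\sigma(z)=\frac12\sum_{\pm}\Big|\frac1k\sum_{i=1}^k\omega^{\pm a_i}\e(iz)\Big|^2,
\quad\text{so that}\quad
\sum_z\sigma(z)\e(jz)=\frac{3r_j-1}{2}.
\]
The values of $|v|^2/2$ on $H^*$ are those of $E/9$, where $E=u_1^2+u_1u_2+u_2^2$
on $\Z^2$, and $v\in A_2^*$ exactly when $3\mid E$. By \eqref{eq:periodic}, the
series $\Theta_\sQ=\Theta^*_\sP$ therefore lists the half squared distances
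\begin{equation}\label{eq:values}
\frac E9+\frac{z^2}8,\qquad (u_1,u_2)\in\Z^2,\quad z\in\tfrac1k\Z.
\end{equation}
If $3\mid E$, the multiplicity is $1$ for $z\in\Z$ and $0$ otherwise. If
$3\nmid E$, it is $\sigma(z)$.

Choose $x$ and $x'$ independently and uniformly in $T$. Counting the terms of
$\Theta_\sQ$ in a large ball shows that $q(x-x')$ has the same distribution as
\eqref{eq:values} modulo $1$, where $z$ is an integer with probability $1/3$,
and with the remaining probability $2/3$ it follows $\sigma$ modulo $1$.

The coefficients of $\Theta_\sQ$ are rational. For $0\le z\le1/2$, the
multiplicity of $1/9+z^2/8$ is an integer plus $6\sigma(z)$ or $12\sigma(z)$,
so $\sigma$ takes rational values. Its Fourier coefficients are rational too,
and hence Galois conjugation shows that $\sigma(z)$ depends only on the order
$d$ of $z$ in $\Q/\Z$. It follows that $r_j=r_1=0$ whenever $\gcd(j,k)=1$.

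Let $m_d$ be the mass that $\sigma$ gives to elements of order $d$. We use
notation such as $\sigma(2\mid d)$ for sums of these masses. Since $r_j=1$ only
when $k\mid j$, the least common multiple of the $d$ with $m_d>0$ is $k$. If
$c_d$ is the mean of the primitive $d$th roots of unity, then $r_1=0$ says that
\begin{equation}\label{eq:mean}
\sum_dc_dm_d=-\frac12.
\end{equation}
Here $c_2=-1$, $c_3=-1/2$, $c_5=-1/4$, and $c_d\ge-1/6$ for all other $d$, with
$c_d=0$ unless $d$ is square-free. If $k$ were odd, \eqref{eq:mean} would force
$m_3=1$ and $k=3$. Thus $k$ is even.

\begin{lemma}\label{lemma:third}
If $T'\subseteq D$ is nonempty and admissible, then $|T'|/|T|$ is at least
$1/3$ and has odd denominator. For $i\ge3$, the relation $2^iq_2(x-x')=0$ is an
equivalence relation on $T$ whose classes are admissible.
\end{lemma}

\begin{proof}
Consider the quadratic space $V=K\otimes\Q_2$ with the form $|x|^2/2$, and the
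space $V_0=\Q_2^3$ with the form $E+2u_3^2$. The $2$-adic valuation of $E$ is
twice the minimum of those of $u_1$ and $u_2$, while that of $2u_3^2$ is odd.
So $V_0$ is anisotropic. Over $\Q_2$, an isotropic ternary space represents
every square class, an anisotropic one omits exactly one, and an anisotropic
one is determined by its determinant \cite[Chapter~IV, Section~2]{Se}. By
\eqref{eq:values}, the values taken on $K$ are represented by $V_0$, and
therefore $V$ is anisotropic. By \eqref{eq:108}, $\det K$ is $3$ times a
rational square, as is the determinant $12$ of the bilinear form of $V_0$.
Hence $V\cong V_0$.

In these coordinates, the vectors with values in $2^{-i}\Z_2$ form a group
$M_i$ for each $i$. We have $M_0=\Z_2^3$ and
$M_0^*=\Z_2^2\times\frac14\Z_2\subseteq M_3$. Put $K_2=K\otimes\Z_2$. The zeros
of $q$ in $D_2$ form the subgroup $M_0/K_2$, so a subset of $D_2$ is admissible
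if and only if it is a union of cosets of $M_0^*/K_2$. This last group has
order $4[M_0:K_2]=2\sqrt{|D_2|}$.

It follows that $|T'|$ is a multiple of $2\sqrt{|D_2|}$, which by
\eqref{eq:108} is the largest power of $2$ dividing $|T|$. The same equation
shows that $|D_3|$ is not a square. A nonempty set whose nonempty $p$-slices
have at least $n_p$ elements has at least $\prod_pn_p$ elements, by induction
on the number of primes. Lemma~\ref{lemma:size} thus gives
$|T'|\ge2\sqrt{3|D|}=|T|/3$.

Finally, the relation in the statement says that $x_2-x_2'$ lies in the
subgroup $(M_i\cap K_2^*)/K_2$, which contains $M_0^*/K_2$. So the $2$-slices
of each class are admissible, and its nonempty slices for the other primes are
slices of $T$.
\end{proof}

\begin{lemma}\label{lemma:two}
The number $k/2$ is odd, $\sigma(2\mid d)\ge2/3$, and $0<r_{k/2}\le1/9$.
\end{lemma}

\begin{proof}
Let $2^s$ be the largest power of $2$ dividing $k$, and partition $T$ using
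Lemma~\ref{lemma:third} with $i=2s+1$. By \eqref{eq:values}, the probability
that $x$ and $x'$ lie in different classes is $\frac23\sigma(2^s\mid d)$, which
is positive. Each class contains at least a third of $T$, so this probability
is at least $4/9$. Hence $\sigma(2^s\mid d)\ge2/3$. If $s\ge2$, then the left
side of \eqref{eq:mean} would be at least $-1/3$. Therefore $s=1$.

The Fourier coefficient of $\sigma$ at $k/2$ now gives
$\sigma(2\mid d)=\frac34(1-r_{k/2})$. The probability above is thus
$(1-r_{k/2})/2$. Three classes would make it $2/3$, so there are two,
containing proportions $w$ and $1-w$ of $T$, and $r_{k/2}=(1-2w)^2$. By
Lemma~\ref{lemma:third}, $1/3\le w\le2/3$ and $w\ne1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barlow}]
Since $kr_{k/2}$ is an integer, Lemma~\ref{lemma:two} shows that $k\ge9$. So
there is an odd prime $p$ whose largest power $p^s$ dividing $k$ exceeds $3$.
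Let $N=p^{2s}$. By \eqref{eq:values}, $Nq_p$ vanishes on $T-T$. Furthermore,
$(N/p)q_p(x-x')$ is distributed in $\F_p$ like $(p^sz)^2/8$. It is nonzero with
probability $\frac23\sigma(p^s\mid d)$, and because $\sigma(z)$ depends only on
$d$, it takes exactly $(p-1)/2$ nonzero values.

Apply Lemma~\ref{lemma:split}. Each of these values is taken on all of
$\pm(T_i-T_j)$ for some $i\ne j$, so it has probability at least $2/9$ by
Lemma~\ref{lemma:third}. Hence
\begin{equation}\label{eq:top}
\sigma(p^s\mid d)\ge\frac{p-1}6.
\end{equation}
If $p\ge5$, this gives $m_2+m_3\le1/3$, while $m_5\le1/3$ by
Lemma~\ref{lemma:two}. Then
\[
\sum_dc_dm_d\ge-\frac16-\frac56(m_2+m_3)-\frac1{12}m_5\ge-\frac{17}{36},
\]
contrary to \eqref{eq:mean}. This applies to every prime $p\ge5$ dividing $k$,
so $k=2\cdot3^s$ with $s\ge2$, and \eqref{eq:top} yields
$\sigma(d\mid6)\le2/3$.

On the other hand, $r_{k/2}>0$, so after shifting the sequence we have
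$a_0=a_{k/2}$. Recall that $a_i\ne a_j$ whenever $i-j\equiv\pm1\pmod6$. Thus
$a_j\ne a_0$ for all $j$ not divisible by $3$. The residue classes $1$ and $2$
modulo $6$ use disjoint sets of the two remaining symbols, so the sequence is
constant on each, and the same holds for the classes $4$ and $5$. On each of
the classes $0$ and $3$ it then omits a symbol, so the mean of $\omega^{a_j}$
there has absolute value at least $1/2$. By Parseval's identity,
$\sigma(d\mid6)$ is the average over the six classes of the squared absolute
value of this mean. It is therefore at least $(4+2\cdot\frac14)/6=3/4$, a
contradiction.
\end{proof}

\subsection{The Best packing and other packings from codes}

For packings built from codes, the integrality statement in
Theorem~\ref{theorem:rational} already gives a strong restriction. We say that
a finite mixture has \emph{constant density} if all its components have the
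same density. By Theorem~\ref{theorem:main}, this is automatic for a radial
formal dual of a periodic configuration if the dual is periodic, or more
generally ergodic, since it then has only one component.

\begin{proposition}\label{prop:codes}
Let $C$ be a nonempty subset of $(\Z/m\Z)^n$. If the preimage of $C$ in $\Z^n$
has a radial formal dual of constant density, then every prime factor of $|C|$
divides $2m$.
\end{proposition}

\begin{proof}
Let $\sP$ be the preimage scaled by $\sqrt2$, and scale its dual $\sQ$ by
$1/\sqrt2$. The squared distances in $\sP$ are even, and its underlying lattice
$\sqrt2m\Z^n$ has level $4m^2$. The atoms at the origin of $\gamma_\sP$ and
$\delta(\sP)\widehat\gamma_\sQ$ agree, so
$\delta(\sP)\sum_j\beta_j\delta(\sQ_j)=1$. Each component therefore has density
$1/\delta(\sP)=(\sqrt2m)^n/|C|$. By Theorem~\ref{theorem:rational}, $|C|^2$
divides $(8m^4)^n$.
\end{proof}

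The Best code is binary and has $40$ words, which gives the answer to the
question of Conway and Sloane.

\begin{corollary}\label{cor:best}
The Best packing in $\R^{10}$ has no radial formal dual of constant density. In
particular, it is not radially formally dual to any periodic configuration.
\end{corollary}

The same conclusion holds for the packings $P_{9a}$, $P_{11a}$, and $P_{12a}$
in \cite[Chapter~5]{CS2}, which come from binary codes with $20$, $72$, and
$144$ words.

\section{Open questions}

The finiteness in Corollary~\ref{cor:finite} comes from a compactness argument,
and Theorem~\ref{theorem:rational} makes it effective only for rational squared
distances. Can the number of radial formal duals be bounded in terms of the
dimension and the number of points in a unit cell?

Our reduction does not classify radially dual pairs. On the line, radial formal
duality coincides with formal duality, so a classification would include the
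conjecture of \cite{CKRS} on cyclic groups, which we have not addressed. A more
accessible problem may be to treat the packings in dimensions five to seven
that are made of layers of $D_4$. Does any of them have a periodic radial formal
dual without having a formal dual?

Finally, Section~\ref{subsec:phases} shows that a configuration with no
periodic dual can still be dual to two coexisting phases. Phase coexistence
also appears in the simulations of \cite{CKS}. Which dense packings are dual to
mixtures, and does such a mixture ever minimize a Gaussian energy?

\end{document}
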